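# A short proof of the Bobenko–Suris classification of linear integrable quad-equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Suris classified the symmetric, 3D-consistent, linear three-leg equations on bipartite quad-graphs. They reduced the problem to a functional equation, which they solved for coefficients depending on the difference of the edge labels. We give a short proof of both steps. A rescaling of the fields gives the consistency condition directly, and after one differentiation the functional equation says that three points of the plane are collinear. The argument does not use the difference assumption, so it also classifies all such equations with meromorphic coefficients.

## 1. Results

### The classification

Consider a quadrilateral with fields $x_0,x_1,x_{12},x_2$ at its vertices. The edges $x_0x_1$ and $x_0x_2$ carry labels $\alpha$ and $\beta$, and the opposite edges carry $\alpha+\pi$ and $\beta+\pi$. Bobenko and Suris [BS] study the equation

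$$f(\alpha,\beta)\,x_{12}-g(\alpha,\beta)\,x_0=i\big(h(\beta)x_2-h(\alpha)x_1\big) \tag{Q}$$

under the following symmetry conditions, where $c\ne0$ is a constant:

$$\begin{gathered}f(\alpha,\beta)=-f(\beta,\alpha),\qquad f(\alpha,\beta)f(\alpha+\pi,\beta)=-c,\\ h(\alpha)h(\alpha+\pi)=c,\qquad g(\alpha,\beta)=c^{-1}f(\alpha,\beta)h(\alpha)h(\beta).\end{gathered} \tag{S}$$

Impose (Q) on the six faces of a cube whose edges at $x_0$ carry labels $\alpha_1,\alpha_2,\alpha_3$. Given $x_0,x_1,x_2,x_3$, the three lower faces determine $x_{12},x_{23},x_{31}$. Each upper face then gives a value of $x_{123}$. The equation is *3D-consistent* if these three values always agree.

Write $f_{jk}=f(\alpha_j,\alpha_k)$, $h_j=h(\alpha_j)$, and so on. Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$, and $\sum$ without limits runs over the three such permutations. Identities are required where their terms are defined. Put

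$$\Omega(\alpha,\beta,\gamma)=f(\alpha,\beta)f(\beta,\gamma)f(\gamma,\alpha).$$

The two functional equations of [BS] are

$$f_{12}f_{23}f_{31}=f_{12}h_1h_2+f_{23}h_2h_3+f_{31}h_3h_1, \tag{T}$$

$$\Omega(\alpha,\beta,\gamma)=\Omega(\alpha,\beta,\delta)+\Omega(\beta,\gamma,\delta)+\Omega(\gamma,\alpha,\delta). \tag{F}$$

Their main result is Theorem A. Theorems B and C make it explicit.

**Theorem A** ([BS, Theorems 1 and 2]).

1. Under (S), equation (Q) is 3D-consistent if and only if (T) holds, that is, $\sum g_{jk}=c^{-1}f_{12}f_{23}f_{31}$.
2. Let $f$ be skew-symmetric. If (T) holds for some $h$, then (F) holds. If (F) holds, then (T) holds with $h=if(\cdot,\delta)$ for any $\delta$.

Let $\Theta_\tau(z)=\vartheta_1(z|\tau)/\vartheta_2(z|\tau)$, in the notation of [WW].

**Theorem B** ([BS, Theorem 3]). Let $\varphi$ be an odd meromorphic function on $\mathbb C$, holomorphic at $0$, with $\varphi'(0)\neq0$. Then $f(\alpha,\beta)=\varphi(\alpha-\beta)$ satisfies (F) if and only if

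$$\varphi'^2=c_0\varphi^4+c_1\varphi^2+c_2 \tag{E}$$

for some constants $c_0,c_1,c_2$. Up to rescaling $\varphi$ and its argument, these functions are the $\Theta_\tau$ when $c_0(c_1^2-4c_0c_2)\ne0$, and $\tan z$, $\sinh z$, $z$ otherwise.

**Theorem C** ([BS, Theorem 4]). The solutions in Theorem B that are real on $\mathbb R$ and satisfy $\varphi(\alpha)\varphi(\alpha+\pi)=-c$ are exactly

$$\kappa\,\Theta_\tau(n\alpha/2)\quad\text{with }\operatorname{Re}\tau\in\{0,\tfrac12\},\qquad\text{and}\qquad \kappa\tan(n\alpha/2).$$

Here $n$ is a positive odd integer, $\kappa$ is real, and $\kappa^2=c$.

The cases $\operatorname{Re}\tau=0$ and $\operatorname{Re}\tau=\frac12$ are the rectangular and rhombic tori. The statement in [BS] lists the normalized elliptic solutions, with $\kappa=n=1$.

### Earlier proofs

The only proof of the whole classification that I know is in [BS]. The rectangular solution had been found in [BTR, dT].

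Theorem B also belongs to another literature. Dividing (F) by the product of its six values of $f$ gives

$$\sum_{m=1}^4\ \prod_{p\ne m}\frac1{\varphi(\alpha_p-\alpha_m)}=0.$$

This is Hirzebruch's functional equation for $\mathbb{CP}^3$. Its odd solutions define Ochanine's elliptic genus [O], [HBJ, Chapter 4]. All its solutions, odd or not, are classified in [BN, Bu]. The proof in [Bu] uses power series expansions for necessity. For sufficiency it uses residues on a torus and a closure argument for the degenerate cases.

### What is new

The proof below makes four simplifications.

| Step | In [BS] | Here |
|---|---|---|
| Consistency | Recentre three faces, transform the shifted coefficients, and compare them | Rescale the fields and substitute once |
| (F) implies (E) | Following [C], expand to third order, obtain a third-order differential equation, and integrate twice | Lemma 1: (E) is the equation of a straight line |
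| (E) implies (F) | Quote a three-term theta identity for the nondegenerate case | The same lemma and Euler's addition formula, for all cases at once |
| Real solutions | Four root configurations and an infinite-product computation | The lattice of zeros is invariant under conjugation |

The main new ingredient is Lemma 1. With it, the equivalence of (F) and (E) needs no series expansion, residue calculus, theta identity or limiting argument. The lemma also removes the difference assumption. Theorem D in Section 5 gives all meromorphic solutions of (F) and all consistent meromorphic pairs $(f,h)$. To my knowledge that theorem is new.

Several ingredients are borrowed. Gauge transformations of this kind occur in [dT] and [BS, Appendix A], and the consistency of discrete Cauchy–Riemann equations is studied in [BMS]. The two-line argument for Theorem A(2) and the idea of differentiating (F) at coinciding labels are from [BS]. Euler's addition formula and the dichotomy for real lattices are classical, and we prove both.

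We quote two textbook facts [WW, Chapters 21–22]. They are needed only to express the solutions through theta functions.

**(J1)** The zeros of $\Theta_\tau$ are simple and form the lattice $\pi\mathbb Z+\pi\tau\mathbb Z$. The function $\Theta_\tau^2$ is periodic under this lattice, and $\Theta_\tau(z+\pi/2)=-1/\Theta_\tau(z)$. With $q=e^{\pi i\tau}$,

$$\Theta_\tau(z)=\frac{\sum_{m\ge0}(-1)^mq^{m(m+1)}\sin(2m+1)z}{\sum_{m\ge0}q^{m(m+1)}\cos(2m+1)z}.$$

**(J2)** Jacobi's function $y=\operatorname{sc}z=(\vartheta_3/\vartheta_4)\,\Theta_\tau(z/\vartheta_3^2)$ satisfies

$$y'^2=(1+y^2)(1+my^2),\qquad y(0)=0,\quad y'(0)=1,$$

with $m=\vartheta_4^4/\vartheta_3^4$. As $\tau$ ranges over the upper half-plane, $m$ ranges over $\mathbb C\setminus\{0,1\}$.

## 2. Proof of Theorem A

**Part 1.** Dividing $f,g,h$ by $\sqrt c$ preserves (Q) and (T), so assume $c=1$. By (S), $f(\beta+\pi,\alpha)=1/f(\alpha,\beta)$. Applying this twice gives $f(\alpha+\pi,\beta+\pi)=f(\alpha,\beta)$. The lower and upper faces of the cube therefore read

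$$f_{jk}(x_{jk}-h_jh_kx_0)=i(h_kx_k-h_jx_j),\qquad f_{jk}\Big(x_{123}-\frac{x_l}{h_jh_k}\Big)=i\Big(\frac{x_{kl}}{h_k}-\frac{x_{lj}}{h_j}\Big).$$

Set

$$y_0=x_0,\qquad y_j=h_jx_j,\qquad y_{jk}=\frac{x_{jk}}{h_jh_k},\qquad y_{123}=h_1h_2h_3\,x_{123}.$$

With $\Omega=f_{12}f_{23}f_{31}$, the faces become discrete Cauchy–Riemann equations:

$$y_{jk}-y_0=\frac{i(y_k-y_j)}{g_{jk}},\qquad \Omega\,(y_{123}-y_l)=i\,g_{kl}\,g_{lj}\,(y_{kl}-y_{lj}).$$

Substituting the first into the second gives $\Omega(y_{123}-y_l)=g_{kl}(y_j-y_l)+g_{lj}(y_k-y_l)$, that is,

$$\Omega\,y_{123}=g_{23}y_1+g_{31}y_2+g_{12}y_3+(\Omega-g_{12}-g_{23}-g_{31})\,y_l .$$

The right side is independent of $l$ for all initial data exactly when $\Omega=g_{12}+g_{23}+g_{31}$. This is (T).

**Part 2.** If (T) holds, expand the three terms on the right of (F) by (T). The terms containing $\delta$ cancel in pairs by skew-symmetry, and the rest sum to $\Omega(\alpha,\beta,\gamma)$. Conversely, for $h=if(\cdot,\delta)$ we have $f(\alpha,\beta)h(\alpha)h(\beta)=\Omega(\alpha,\beta,\delta)$, so (F) is (T). ∎

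*Remark.* It does not matter at which vertex of a face (Q) is centred. For $c=1$, the equation centred at $x_1$ is

$$f(\beta+\pi,\alpha)\big(x_2-h(\alpha)x_1/h(\beta)\big)=i\big(h(\alpha)x_0-x_{12}/h(\beta)\big).$$

Multiplying by $if(\alpha,\beta)h(\beta)$ returns (Q). Repeating this step reaches the other vertices.

## 3. Proof of Theorem B

For points $P_1=(u_1,v_1)$ and $P_2=(u_2,v_2)$ of $\mathbb C^2$, put

$$\Phi(P_1,P_2)=\frac{u_1^2-u_2^2}{u_1v_2+u_2v_1}.$$

**Lemma 1.** Let $P_j=(u_j,v_j)$, $j=1,2,3$, have $u_j\neq0$, and suppose that the numbers $f_{jk}=\Phi(P_j,P_k)$ are defined. Then

$$f_{12}f_{23}f_{31}+f_{12}u_1u_2+f_{23}u_2u_3+f_{31}u_3u_1=0 \tag{1}$$

if and only if the three points $\big(u_j^2,\ (v_j^2-1)/u_j^2\big)$ are collinear.

*Proof.* Put $s_j=u_j^2$ and $r_j=v_j/u_j$, so that $f_{jk}u_ju_k=(s_j-s_k)/(r_j+r_k)$. Multiply the left side of (1) by $(r_1+r_2)(r_2+r_3)(r_3+r_1)\neq0$. The result is

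$$\frac{(s_1-s_2)(s_2-s_3)(s_3-s_1)}{s_1s_2s_3}+\sum(s_j-s_k)(r_l+r_j)(r_l+r_k).$$

The first term equals $-\sum(s_j-s_k)/s_l$. The second equals $\sum(s_j-s_k)r_l^2$, because $(r_l+r_j)(r_l+r_k)-r_l^2$ is independent of $l$ and $\sum(s_j-s_k)=0$. So (1) says that

$$\sum(s_j-s_k)\,\frac{v_l^2-1}{u_l^2}=0.$$

This is the determinant condition for collinearity. ∎

**Proposition 2.** Let $f$ be a skew-symmetric meromorphic solution of (F) on $\mathbb C^2$. Suppose that $f$ is holomorphic at $(o,o)$ and that $a=\partial_1f(o,o)\ne0$. Put

$$u=f(\cdot,o),\qquad w=-\partial_2f(\cdot,o),\qquad v=w/a,\qquad P=(u,v).$$

Then, for some constants $b_1,b_2$,

$$f(\alpha,\beta)=\Phi\big(P(\alpha),P(\beta)\big),\qquad v^2=1+b_1u^2+b_2u^4. \tag{2}$$

*Proof.* Equation (F) with $\delta=o$ is (1). Differentiate it in $\alpha_3$ at $\alpha_3=o$. There $f_{23},f_{31},u_3$ have values $u_2,-u_1,0$ and derivatives $-w_2,w_1,a$. Hence

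$$f_{12}\,(u_1w_2+u_2w_1)=a\,(u_1^2-u_2^2). \tag{3}$$

Since $u'(o)=a\ne0$, neither side vanishes identically, and we get the first formula in (2).

By Lemma 1, the points $\big(u^2,(v^2-1)/u^2\big)$ for three generic labels are collinear. Fix two labels with different values of $u^2$ and vary the third. This gives $(v^2-1)/u^2=b_1+b_2u^2$. ∎

**(F) implies (E).** Apply Proposition 2 to $f=\varphi(\alpha-\beta)$ with $o=0$. Then $u=\varphi$ and $v=\varphi'/\varphi'(0)$, so the second formula in (2) is (E).

**(E) implies (F).** Put $a=\varphi'(0)$. Then $c_2=a^2$ and $\varphi''=2c_0\varphi^3+c_1\varphi$. We first check Euler's addition formula. Let

$$u_j=\varphi(\alpha_j),\qquad N=u_1^2-u_2^2,\qquad M=u_1u_2'+u_2u_1',\qquad D=\partial_{\alpha_1}+\partial_{\alpha_2}.$$

Then

$$M\,DN-N\,DM=2u_1u_2(u_1'^2-u_2'^2)-N(u_1u_2''+u_2u_1'')=0,$$

since both terms equal $2u_1u_2N\big(c_0(u_1^2+u_2^2)+c_1\big)$. So $N/M$ depends only on $\alpha_1-\alpha_2$. Setting $\alpha_2=0$ shows that $\varphi(\alpha_1-\alpha_2)=aN/M$.

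Thus (2) holds with $P=(\varphi,\varphi'/a)$. Lemma 1 gives (1), which is (F) for $\delta=0$. Translating all labels gives (F) for every $\delta$.

**The solutions of (E).** Factor the right side of (E) as $a^2(1+\lambda\varphi^2)(1+\mu\varphi^2)$. If $\lambda=\mu=0$, then $\varphi(z)=az$.

Otherwise, say $\lambda\ne0$. Then $y(z)=\sqrt\lambda\,\varphi\big(z/(a\sqrt\lambda)\big)$ solves the initial value problem in (J2) with $m=\mu/\lambda$. That problem has a unique solution, because $\sqrt{(1+y^2)(1+my^2)}$ is holomorphic near $y=0$. The solution is $\sinh z$ for $m=0$, $\tan z$ for $m=1$, and a rescaled $\Theta_\tau$ for all other $m$. By (J2), every $\tau$ occurs.

Finally, $c_0(c_1^2-4c_0c_2)=a^6\lambda\mu(\lambda-\mu)^2$ is nonzero exactly in the last case. ∎

## 4. Proof of Theorem C

Suppose that $\varphi$ is a real solution with $\varphi(\alpha)\varphi(\alpha+\pi)=-c$. Then $\varphi$ is $2\pi$-periodic and has a pole at $\pi$. By Theorem B it is therefore a rescaled $\Theta_\tau$ or a rescaled tangent. In both cases its zeros are simple and form a discrete group $\Lambda$, and $\varphi^2$ is $\Lambda$-periodic.

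Since $2\pi\in\Lambda$ and $\pi\notin\Lambda$, we have $\Lambda\cap\mathbb R=(2\pi/n)\mathbb Z$ with $n$ positive and odd. In the tangent case this gives $\varphi=\kappa\tan(n\alpha/2)$.

In the elliptic case, extend $2\pi/n$ to a basis of $\Lambda$. This gives a new $\tau$, with $\operatorname{Im}\tau>0$, such that $\Lambda=(2\pi/n)(\mathbb Z+\tau\mathbb Z)$. Both $\varphi(\alpha)$ and $\Theta_\tau(n\alpha/2)$ have simple zeros on $\Lambda$, simple poles on $\pi+\Lambda$, and no other zeros or poles. The square of their ratio is entire and $\Lambda$-periodic, so the ratio is a constant $\kappa$.

Since $\varphi$ is real, $\overline\Lambda=\Lambda$. Hence

$$\tau+\bar\tau\in(\mathbb Z+\tau\mathbb Z)\cap\mathbb R=\mathbb Z.$$

We were free to change $\tau$ by an integer, so we may take $\operatorname{Re}\tau\in\{0,\frac12\}$.

For such $\tau$ the number $q^2$ is real, so $\Theta_\tau$ is real on $\mathbb R$ by (J1). Both $\Theta_\tau$ and the tangent go to minus their reciprocals under a shift by $n\pi/2$. Thus the listed functions satisfy the two required conditions exactly when $\kappa$ is real and $\kappa^2=c$. ∎

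This completes the proof of the classification in [BS].

## 5. Removing the difference assumption

**Theorem D.**

1. A skew-symmetric meromorphic function $f\not\equiv0$ on $\mathbb C^2$ satisfies (F) if and only if it has the form (2), with $u,v$ meromorphic and $u$ nonconstant. Near a generic point of the diagonal, every such $f$ equals $\varphi(t(\alpha)-t(\beta))$, where $t$ is a local coordinate and $\varphi$ is a solution from Theorem B.
2. The meromorphic pairs $(f,h)$ that satisfy (S) and make (Q) 3D-consistent are exactly
$$f(\alpha,\beta)=\Phi\big(P(\alpha),P(\beta)\big),\qquad h(\alpha)=i\,\Phi\big(P(\alpha),P_*\big).$$
Here $P=(u,v)$ is a nonconstant meromorphic map to a curve $v^2=1+b_1u^2+c^{-2}u^4$, and $P_*=(u_*,v_*)$ is a point of this curve with $u_*\ne0$. The map $P$ satisfies $P(\alpha+\pi)=\sigma P(\alpha)$, where $\sigma(u,v)=(-c/u,\ cv/u^2)$.

*Proof of part 1.* Let $f\not\equiv0$ solve (F). We show that Proposition 2 applies at a generic $o$. Skew-symmetry gives $\partial_2f\not\equiv0$. Write (F) as

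$$f(\alpha,\beta)\big[f(\beta,\gamma)f(\gamma,\alpha)-f(\beta,\delta)f(\delta,\alpha)\big]=\Omega(\beta,\gamma,\delta)+\Omega(\gamma,\alpha,\delta).$$

For generic $o,\gamma,\delta$, the bracket and the right side are holomorphic at $\alpha=\beta=o$. The bracket equals $f(o,\delta)^2-f(o,\gamma)^2\ne0$ there, so $f$ is holomorphic at $(o,o)$.

For generic $o$ we also have $u,w\not\equiv0$. Then $u_1w_2+u_2w_1\not\equiv0$, since its restriction to the diagonal is $2uw$. The derivation of (3) did not use $a\ne0$, so (3) now forces $a\neq0$. Proposition 2 gives (2).

Next, let $\varphi$ solve $\varphi'^2=1+b_1\varphi^2+b_2\varphi^4$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Since $P(o)=(0,1)$ and $u'(o)\ne0$, the function $t=\varphi^{-1}\circ u$ is a local coordinate at $o$, and $P=(\varphi(t),\varphi'(t))$. Euler's formula gives $f=\varphi(t(\alpha)-t(\beta))$.

Conversely, assume (2). The denominator of $\Phi$ restricts to $2uv\not\equiv0$ on the diagonal, so $f$ is well defined. Lemma 1 gives (1), which is (T) with $h=iu$. Theorem A(2) gives (F).

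*Proof of part 2.* Let $(f,h)$ be a consistent pair. By Theorem A and part 1, formula (2) holds with a base point $o$ at which $h$ is finite and nonzero. The identity $f(\alpha+\pi,\beta)=-c/f(\alpha,\beta)$ and its $\beta$-derivative at $o$ give $P(\alpha+\pi)=\sigma P(\alpha)$. Substituting $\sigma P$ into the equation of the curve gives $v^2=b_2c^2+b_1u^2+c^{-2}u^4$. Hence $b_2=c^{-2}$.

Now adjoin one extra label $*$, and set $f(*,\alpha)=-f(\alpha,*)=ih(\alpha)$. Then (T) says that (F) holds with $\delta=*$. Equation (F) is invariant under permutations of its four labels, so (1) also holds when one label is $*$. Define

$$P_*=\big(f(*,o),\,-\partial_2f(*,o)/a\big).$$

The proof of Proposition 2 with $\alpha_2=*$ gives $f(\alpha,*)=\Phi(P(\alpha),P_*)$, and Lemma 1 puts $P_*$ on the same curve. This is the stated formula for $h$.

Conversely, given $P$ and $P_*$, define $f$ on the labels $\mathbb C\cup\{*\}$ by means of $\Phi$. The denominator $uv_*+u_*v$ is not identically zero, since otherwise the nonconstant function $u$ would satisfy $u_*^2(1+b_1u^2+c^{-2}u^4)=v_*^2u^2$. Lemma 1 and Theorem A(2), whose proof works for any set of labels, give (F). Its case $\delta=*$ is (T).

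Finally, for $P_1,P_2$ on the curve we have $u_2^2v_1^2-u_1^2v_2^2=-(u_1^2-u_2^2)(1-c^{-2}u_1^2u_2^2)$. Therefore

$$\Phi(P_1,P_2)\,\Phi(\sigma P_1,P_2)=\frac{(u_1^2-u_2^2)(c^2-u_1^2u_2^2)}{c\,(u_2^2v_1^2-u_1^2v_2^2)}=-c.$$

Taking $P_1=P(\alpha)$, with $P_2=P(\beta)$ or $P_2=P_*$, gives (S). Theorem A(1) then gives consistency. ∎
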